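# Sharp fronts of delayed porous-medium equations without monotonicity: uniqueness, minimal speed, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Ji, Mei and Yin proved that $u_t=D(u^m)_{xx}-d(u)+b(u(t-r,x))$, $m>1$, has a unique sharp wave, of minimal speed, when $b$ is monotone. They conjectured the same for unimodal $b$, where waves may oscillate. We classify all waves under a condition that covers monotone $b$ and also every nonincreasing ratio $b/d$. This proves the conjecture for the Nicholson and Mackey–Glass equations, for all parameters and delays. We then show that the general conjecture is false: a unimodal equation can have arbitrarily many sharp waves.

## 1. Introduction

Let $m>1$, $D>0$ and $A(u)=Du^m$. Travelling waves $u=\phi(x+ct)$, $c>0$, of
$$u_t=A(u)_{xx}-d(u)+b(u(t-r,x))\tag{1}$$
solve
$$A(\phi)''-c\phi'=d(\phi)-b(\phi(\cdot-h)),\qquad h=cr.\tag{2}$$
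From now on $t$ denotes the wave variable. We assume monostability in the following form.

**(H)** There are $0<K\le M$ and $\alpha\in(0,1]$ such that $b,d\in C^{1,\alpha}([0,M])$ and:

- $b(0)=d(0)=0$, $b'(0)>d'(0)$, and $d$ is nondecreasing;
- $b>d$ on $(0,K)$, $b(K)=d(K)$, and $b<d$ on $(K,M]$;
- $0<b\le d(M)$ on $(0,M]$.

A *wave* is a continuous distributional solution $\phi:\mathbb R\to[0,M]$ of (2) with $\phi(-\infty)=0$ and $\phi\not\equiv0$. We assume neither monotonicity nor convergence at $+\infty$. A wave is *sharp* if its zero set is a half-line $(-\infty,t_0]$. We shall see that every other wave is *positive* ("smooth" in [1, 2]).

For $r=0$ it is classical that the monotone waves from $0$ to $K$ have a least speed $c^*(0)>0$, which is attained [8].

### Known results

*Monotone birth.* Suppose $b$ is nondecreasing on $[0,K]$. The main theorem of Xu, Ji, Mei and Yin [1] gives a unique sharp wave. Its speed $c^*(r)$ is the least speed of increasing waves, and $c^*(r)<c^*(0)$. Noncritical waves were constructed in [3]. Later work showed that this speed is monotone in $r$ [4] and is the spreading speed [5]. The theorem was extended to doubly nonlinear diffusion, again with monotone $b$, in [6].

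*Non-monotone birth.* The paper [2] assumes:

**(U)** $d\in C^2$, $d(0)=0$, and $d'>0$, $d''\ge0$ on $(0,\infty)$. The function $b\in C^1(\mathbb R_+;\mathbb R_+)$ has exactly one positive local extremum, a global maximum at $s_M$. Moreover $b(0)=0$, $b'(0)>d'(0)$, $b(K)=d(K)$, $b'(K)<d'(K)$, and $d(u)<b(u)\le b'(0)u$ on $(0,K)$.

It proves that some sharp wave exists, that positive waves exist for large $c$, and that no wave exists for small $c$. Its authors conjecture (Section 2 of the arXiv version) that *the sharp wave is unique, has the minimal speed, and is slower than every positive wave*. I know of no earlier resolution of this conjecture. For uniqueness of non-monotone waves with linear diffusion, see [7].

### New results

Call $\zeta\in(0,K]$ a *threshold* if $b$ is nondecreasing on $[0,\zeta]$ and $b\ge b(\zeta)$ on $[\zeta,M]$. Under (H), every small $\zeta>0$ is a threshold. Condition **(S)** means that one of the following holds.

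- **(S1)** $M=K$ and $b$ is nondecreasing. In this case we put $\zeta=K$.
- **(S2)** There is a threshold $\zeta<K$ such that $d(\zeta)>0$ and $b/d$ is nonincreasing on $[\zeta,M]$.

**Theorem A.** *Assume (H) and (S). For every $r>0$ there is $c^*(r)>0$ with the following properties.*

1. *A wave of speed $c$ exists if and only if $c\ge c^*(r)$. For each such $c$ it is unique up to translation.*
2. *The wave of speed $c^*(r)$ is sharp, and all faster waves are positive. Every wave has $\liminf_{t\to\infty}\phi>0$. Under (S1) every wave increases to $K$.*
3. *For $0<r_1<r_2$,*
$$\frac{r_1}{r_2}\,c^*(r_1)<c^*(r_2)<c^*(r_1)<c^*(0),$$
*and $c^*(r)\to c^*(0)$ as $r\to0$.*

Case (S1) contains the main theorem of [1], which also uses $b>d$ on $(0,K)$.

Case (S2) holds whenever $d>0$ and $b/d$ is nonincreasing on $(0,M]$. It therefore covers
$$b(u)=pue^{-au^q}\ \text{ or }\ \frac{pu}{1+au^q},\qquad d(u)=\delta u\ \text{ or }\ \delta u^2,$$
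for **all** positive parameters with $p>d'(0)$. Here we take $M=d^{-1}(\max_{[0,K]}b)$. No bounded wave is lost by this choice, since the maximum principle gives $d(\sup\phi)\le\sup b(\phi)$.

Under (U), with $b\in C^{1,\alpha}$ and $s_M<K$, it is enough that $b/d$ be nonincreasing on $[\zeta,s_M]$, where $\zeta<s_M$ solves $b(\zeta)=b(M)$. Some condition of this kind is needed.

**Theorem B.** *Let $m>1$, $D>0$, $n\in\mathbb N$ and $d(u)=u$. There is $b\in C^\infty$ satisfying (U) and (H) such that, for all large $r$, equation (1) has at least $n$ sharp waves with distinct speeds. It also has a positive wave that is slower than one of its sharp waves.*

The main new idea is in Proposition 6. We compare two oscillating waves at points where their *cumulative deaths* $\int d(\phi)$ agree. In this coordinate, an analogue of the Lagrangian coordinate for the porous medium equation, (2) becomes order preserving although $b$ is not monotone.

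Shooting from the edge and treating the flux as a function of the level come from [1, 2]. Lemma 3 uses the Laplace transform method of [9], and Proposition 7(b) is a version of the classical sliding method.

## 2. Preliminaries

We assume (H) in Sections 2–4. In Sections 2 and 3, $c>0$ and $h\ge0$ are independent parameters.

For $u>M$ set $b(u)=b(M)$ and $d(u)=d(M)+u-M$. Let $L$ be a Lipschitz constant for $b$ and $d$. Define the flux $\psi$ and a potential $G$ by
$$\psi=A(\phi)',\qquad G(u)=\int_0^uA'(s)\,d(s)\,ds.$$
Equation (2) reads
$$(\psi-c\phi)'=d(\phi)-b(\phi(\cdot-h)).\tag{3}$$
So $\psi$ is continuous, and $\phi$ is $C^2$ where it is positive.

If $0\le\phi\le M$, every unit interval contains a point where $|\psi|\le A(M)$. Hence
$$|\psi|\le A(M)+cM+d(M)\tag{4}$$
on any half-line where (3) holds.

If $\phi$ has a finite limit $\ell$ at $+\infty$ or $-\infty$, then $\psi$ is uniformly continuous near that end. So $\psi\to0$ there, and $b(\ell)=d(\ell)$. Integrating (3), every wave therefore satisfies
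$$\psi(t)=c\phi(t)+\int_{t-h}^tb(\phi)-\int_{-\infty}^t(b-d)(\phi).\tag{5}$$
The last integral converges absolutely, because its integrand is nonnegative near $-\infty$.

**Lemma 1.** *Let $y\in C$ and $z\in C^1$ be nonnegative functions on $(a,t_0]$ with the same zeros. Suppose $z(t_0)=z'(t_0)=0$ and $(z'-cy)'\le Ly$ in distributions. Then $y\equiv0$.*

*Proof.* One integration gives $z'(t)-cy(t)\ge-L\int_t^{t_0}y$. A second gives
$$0\ge-z(t)\ge\big(c-L(t_0-t)\big)\int_t^{t_0}y .$$
So $y(t)=0$ when $t_0-t\le c/L$. Now repeat the argument. ∎

Taking $y=\phi$ and $z=A(\phi)$ shows that every wave is either sharp or positive.

**Forward solutions.** Prescribe a continuous history $\phi\ge0$ on $[t_0-h,t_0]$ with $0<\phi(t_0)\le M$, and a flux $\psi(t_0)$. Equation (3) is a first-order system for $(A(\phi),\psi-c\phi)$. It has at most linear growth and is locally Lipschitz where $\phi>0$. By the method of steps, it has a unique forward solution as long as $\phi>0$. On compact intervals of positivity, this solution depends continuously on the data and on $c,h,b$.

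We say that the solution *dies* if it reaches $0$ in finite time, and *escapes* if it exceeds $M$. These outcomes are exclusive, since $\psi'>0$ at any critical point above $M$.

Both outcomes are stable under small perturbations. This is clear for escape. A dying solution reaches $0$ with $\psi<0$, by Lemma 1. Nearby solutions thus reach arbitrarily small values with $\psi$ below a fixed negative constant. Since $\psi'\le d(\phi)$ while $\psi<0$, they die too.

**Lemma 2.** *Suppose $u_0=\phi(t_0)\in(0,K]$ and $\psi(t_0)\le0$. Suppose also that $b(\phi)\ge d(u_0)$ on $[t_0-h,t_0]$, with strict inequality somewhere. (Strictness is automatic if $u_0<K$.) Then the forward solution dies.*

*Proof.* Suppose it does not. On $[t_0,t_0+h]$,
$$\psi(t)\le c(\phi(t)-u_0)+\int_{t_0}^t\big(d(\phi)-d(u_0)\big).$$
So $y=(A(\phi)-A(u_0))_+$ satisfies $y(t)\le C\int_{t_0}^ty$, and $\phi\le u_0$ on this interval. Consequently
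$$\psi(t)\le\int_{t_0}^t\big[d(u_0)-b(\phi(s-h))\big]ds\le0\qquad(t_0\le t\le t_0+h).$$
If $h>0$, this gives $\psi(t_0+h)<0$. If $h=0$, then $\psi'(t_0)<0$. In both cases there is $t_1\ge t_0+h$ with $\psi\le0$ on $[t_0,t_1]$ and $\psi(t_1)<0$.

After $t_1$, as long as $\psi\le0$, we have $\phi(t)\le\phi(t-h)\le K$. Hence
$$\psi'=c\phi'+d(\phi)-b(\phi(t-h))\le0.$$
So $\psi\le\psi(t_1)<0$ forever, which is impossible. ∎

**Lemma 3.** *Let $\phi$ be a positive wave with $h>0$. Let $\lambda>0$ be the unique real zero of $\Delta(z)=cz+d'(0)-b'(0)e^{-zh}$. Then $\phi(t)\sim C_0e^{\lambda t}$ as $t\to-\infty$ for some $C_0>0$, and $\phi'>0$ near $-\infty$.*

*Proof.* All pointwise estimates below are for $t$ near $-\infty$. For small $u$ we have $(b-d)(u)\ge\gamma u$ with $\gamma>0$. So (5) shows that $X(t)=\int_{-\infty}^t\phi$ is finite, and that
$$\psi=c\phi-Y,\qquad Y(t)=\int_{-\infty}^{t-h}b(\phi)-\int_{-\infty}^td(\phi).$$

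*Exponential bounds.* By (5), $\psi\le c\phi+L\int_{t-h}^t\phi-\gamma X$. Integrating and using $A(\phi)\ge0$ gives
$$\gamma\int_{-\infty}^tX\le(c+Lh)X(t).$$
Thus $\int_{-\infty}^tX=O(e^{\varepsilon t})$ for some $\varepsilon>0$. Since $X$ is increasing, $X=O(e^{\varepsilon t})$ too.

Next we show that $c\phi\le2LX$. If this failed at $t_0$, then $Y\le LX(t_0)<c\phi(t_0)/2$ on $[t_0,t_0+h]$. So $\phi$ would increase there, with $\psi\ge c\phi/2$. This gives $\frac{Dm}{m-1}\phi(t_0+h)^{m-1}\ge ch/2$, which is false near $-\infty$.

It follows that $\phi=O(e^{\varepsilon t})$ and $X\ge C^{-1}e^{2Lt/c}$.

*Laplace transform.* By these bounds, $F(z)=\int_{\mathbb R}\phi e^{-zt}dt$ has a maximal strip of convergence $0<\operatorname{Re}z<\mu$ with $0<\mu<\infty$. Since $\phi\ge0$, the point $\mu$ is a singularity of $F$ (Landau's theorem [10, Ch. II, Theorem 5b]).

By (2), $\Delta(z)F(z)$ is a combination, with entire coefficients, of the transforms of $A(\phi)$, $b(\phi)-b'(0)\phi$ and $d(\phi)-d'(0)\phi$. It is therefore analytic for $0<\operatorname{Re}z<\mu+\varepsilon\min(\alpha,m-1)$. So $\mu=\lambda$, and $F$ has a simple pole there. The function $\Delta$ has no other zero on $\operatorname{Re}z=\lambda$, because $|cz+d'(0)|>b'(0)e^{-\lambda h}$ at the other points of that line.

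We use Ikehara's theorem in the following form [9, Proposition 2.3]. Suppose $X>0$ is increasing and $(\lambda-z)\int_{-\infty}^0Xe^{-zt}dt$, convergent for $0<\operatorname{Re}z<\lambda$, extends analytically to $0<\operatorname{Re}z\le\lambda$. Then $Xe^{-\lambda t}$ tends, as $t\to-\infty$, to the value of this extension at $\lambda$.

The two-sided transform of $X$ is $F(z)/z$, so the theorem gives $X\sim C_0e^{\lambda t}/\lambda$ with $C_0>0$. Since $\Delta(\lambda)=0$, we obtain $Y\sim cC_0e^{\lambda t}$.

*Conclusion.* The function $\rho=\phi e^{-\lambda t}$ is bounded, because $c\phi\le2LX$. The identity $\psi=c\phi-Y$ then gives
$$A'(\phi)\rho'=c(\rho-C_0)+o(1).$$
Given $\eta>0$, choose $T$ so that $A'(\phi)\le1$ and the error is at most $c\eta/2$ in modulus for $t\le T$. If $|\rho(t_0)-C_0|\ge\eta$ with $t_0<T$, then $|\rho-C_0|$ grows at rate at least $c\eta/2$ on $[t_0,T]$. As $\rho$ is bounded, such $t_0$ are bounded below. Hence $\rho\to C_0$.

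Finally, $b(\phi(t-h))-d(\phi(t))\sim c\lambda C_0e^{\lambda t}>0$. So every critical point near $-\infty$ is a strict local maximum, and there is at most one. Therefore $\phi'>0$ near $-\infty$. ∎

**Lemma 4.** *Let $\phi$ be a wave and let $\zeta<K$ be any threshold. After a translation,*
$$\phi(0)=\zeta,\qquad \phi'>0\ \text{ on }\{t\le0:\phi(t)>0\},\qquad\phi>\zeta\ \text{ on }(0,\infty).$$
*If (S1) holds or $h=0$, then $\phi$ increases to $K$, with $\phi'>0$ wherever $0<\phi<K$.*

*Proof.* The flux is positive on an initial part of $\{\phi>0\}$:

- If $h=0$, Lemma 2 gives $\psi>0$ wherever $0<\phi<K$.
- If $h>0$ and $\phi$ is positive, this is Lemma 3.
- If $h>0$ and $\phi$ is sharp with edge $t_e$, then $\psi=c\phi+\int_{t_e}^td(\phi)>0$ on $(t_e,t_e+h]$.

Suppose the first critical point $t_0$ in $\{\phi>0\}$ has $u_0=\phi(t_0)\le\zeta$. Then $\psi'(t_0)\le0$, so $b(\phi(t_0-h))\ge d(u_0)$. Since $b\circ\phi$ is nondecreasing up to $t_0$, Lemma 2 gives a contradiction. Also $\phi$ cannot have a limit in $(0,\zeta]$. So $\phi$ increases until it crosses $\zeta$ with positive slope, say at $t=0$.

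Suppose $\phi$ first returns to $\zeta$ at $t_1>0$. At a maximum point $t_*\in(0,t_1)$ we have $b(\phi(t_*-h))\ge d(\zeta)$. The function $b\circ\phi$ is nondecreasing on $(-\infty,0]$ and is at least $b(\zeta)>d(\zeta)$ on $[0,t_1]$. Hence $b\circ\phi\ge d(\zeta)$ on $[t_*-h,t_1]$. Lemma 2 at $t_1$ gives a contradiction.

Under (S1), every $\zeta<K$ is a threshold, which gives the last assertion. If $h=0$, then $\phi$ has neither a local maximum nor a limit above $K$. So $\phi\le K$, and the assertion follows again. ∎

The same proof applies to a forward solution that neither dies nor escapes, provided its history is nondecreasing and below $\zeta$ and its initial flux is positive. Such a solution increases to $\zeta$ and then stays above $\zeta$.

## 3. Comparison of waves

In this section we assume (S), and $\zeta$ is the threshold given there. Let $\phi_1,\phi_2$ be waves with parameters
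$$c_1\ge c_2>0,\qquad h_1\ge h_2\ge0.\tag{6}$$
For $0<u<\zeta$, let $T_i(u)$ be the unique point where $\phi_i=u$, and put $P_i(u)=\psi_i(T_i(u))$. Then $P_i>0$, $P_i(0+)=0$ and $T_i'=A'/P_i$.

**Lemma 5.** *Suppose $\phi_1\le\phi_2$ on $(-\infty,0]$, $\psi_1(0)=\psi_2(0)$, and $\phi_1(0)=\phi_2(0)\in(0,\zeta]\setminus\{K\}$. Then $c_1=c_2$, and for $t\le0$,*
$$\phi_1(t)=\phi_2(t),\qquad b(\phi_1(t-h_1))=b(\phi_1(t-h_2)).$$
*If also $h_1=h_2$, then $\phi_1\equiv\phi_2$.*

*Proof.* Put $y=\phi_2-\phi_1$ and $z=A(\phi_2)-A(\phi_1)$. On $(-\infty,0)$,
$$(z'-c_2y)'=d(\phi_2)-d(\phi_1)-(c_1-c_2)\phi_1'-\big[b(\phi_2(t-h_2))-b(\phi_1(t-h_1))\big].$$
Here $\phi_1'\ge0$. The bracket is nonnegative, because $\phi_1(t-h_1)\le\phi_2(t-h_2)\le\zeta$. So Lemma 1 gives $y=0$. Then $(c_1-c_2)\phi_1'$ and the bracket must both vanish. The last claim is forward uniqueness. ∎

**Proposition 6 (rigidity).** *If $P_1\ge P_2$ on $(0,\zeta)$, then $(c_1,h_1)=(c_2,h_2)$ and the two waves are translates of each other.*

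*Proof.* **Case (S1).** Letting $t\to\infty$ in (5) gives
$$c_iK+h_ib(K)=\int_0^K\frac{(b-d)A'}{P_i}\,du .$$
The left side for $i=1$ is at least that for $i=2$, while the right sides are ordered the opposite way. So the parameters agree and $P_1=P_2$.

**Case (S2).** Translate so that $\phi_i(0)=\zeta$. By hypothesis, $\phi_1\le\phi_2$ on $(-\infty,0]$ and $\psi_1(0)\ge\psi_2(0)$. By Lemma 4, both waves take values in $[\zeta,M]$ on $[0,\infty)$.

*Step 1: matching cumulative deaths.* Put $\sigma(t)=t$ for $t\le0$. For $t\ge0$ define $\sigma(t)$ by
$$\int_0^{\sigma(t)}d(\phi_2)=\int_0^td(\phi_1).$$
This is possible because $d(\zeta)>0$. Write
$$v=\phi_2\circ\sigma,\qquad f_i=b\circ\phi_i,\qquad Q=\psi_1-\psi_2\circ\sigma,\qquad W=G(\phi_1)-G(v).$$
For $t>0$ we have $\sigma'=d(\phi_1)/d(v)$. Hence
$$W'=d(\phi_1)\,Q,\qquad W(0)=0.\tag{7}$$

Integrate (3) over $[0,t]$ for $\phi_1$ and over $[0,\sigma(t)]$ for $\phi_2$, and subtract. The death terms cancel, leaving
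$$Q(t)=Q(0)+(c_1-c_2)(\phi_1-\zeta)+c_2(\phi_1-v)+\int_{-h_2}^{\sigma(t)-h_2}f_2-\int_{-h_1}^{t-h_1}f_1.\tag{8}$$
The difference of the two integrals equals $I_1+I_2+I_3$, where
$$I_1=\int_{-h_1}^{t-h_1}\big[f_2(\sigma(s))\sigma'(s)-f_1(s)\big]ds,\qquad I_2=\int_{\sigma(t-h_1)}^{\sigma(t)-h_1}f_2,$$
$$I_3=\int_{-h_1}^{-h_2}\big[f_2(s+\sigma(t))-f_2(s)\big]ds.$$

*Step 2: $\phi_1\ge v$ on $[0,\infty)$.* Let $y(t)=\max_{[0,t]}(v-\phi_1)_+$. We work on a bounded interval of $t$, on which the constants $C$ may depend.

For $s<0$, the integrand of $I_1$ is $b(\phi_2)-b(\phi_1)\ge0$. For $s>0$ it equals
$$d(\phi_1)\Big[\frac bd(v)-\frac bd(\phi_1)\Big].$$
Since $b/d$ is Lipschitz and nonincreasing on $[\zeta,M]$, we get $I_1\ge-Cy(t)$.

The oriented interval in $I_2$ has signed length $\int_{t-h_1}^t(\sigma'-1)$. This is at least $-Cy(t)$, since $d$ is Lipschitz and nondecreasing. As $f_2$ is bounded and nonnegative, $I_2\ge-Cy(t)$.

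Finally $I_3\ge0$, because $f_2$ is nondecreasing on $(-\infty,0]$ and $f_2\ge b(\zeta)=f_2(0)$ on $[0,\infty)$.

So $Q\ge-Cy$, and (7) gives $-W(t)\le C\int_0^ty$. Since $G'$ has a positive lower bound on $[\zeta,M]$, it follows that $y(t)\le C\int_0^ty$. By Gronwall's inequality, $y\equiv0$.

*Step 3: boundedness forces equality.* Now $W\ge0$ and $I_1,I_2,I_3\ge0$. By (7) and (8),
$$W'\ge c_2\,d(\zeta)(\phi_1-v)\ge\gamma W,\qquad\gamma=\frac{c_2\,d(\zeta)}{G'(M)}>0 .$$
Since $W$ is bounded, $W\equiv0$. Thus $v=\phi_1$ and $\sigma(t)=t$, so $\phi_1=\phi_2$ on $[0,\infty)$.

In particular $\psi_1(0)=\psi_2(0)$. Lemma 5 now gives $c_1=c_2$ and $\phi_1\equiv\phi_2$. By (2), $f_1(\cdot-h_1)=f_1(\cdot-h_2)$. As $f_1\not\equiv0$ and $f_1(-\infty)=0$, the function $f_1$ is not periodic. So $h_1=h_2$. ∎

**Proposition 7.**

*(a) If (6) holds, $h_1>0$ and $\phi_1$ is sharp, then $(c_1,h_1)=(c_2,h_2)$ and $\phi_2$ is a translate of $\phi_1$.*

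*(b) Two positive waves with the same $c>0$ and $h>0$ are translates of each other.*

*Proof.* (a) By Proposition 6 it suffices to show that $P_1\ge P_2$ on $(0,\zeta)$. Let $t_e$ be the edge of $\phi_1$, and put $u_1=\phi_1(t_e+h_1)$. For $u<\min(u_1,\zeta)$ the birth term of $\phi_1$ vanishes, so
$$P_1'=c_1+\frac{G'}{P_1},\qquad P_2'\le c_1+\frac{G'}{P_2}.$$
Thus $P_2-P_1$ is nonincreasing wherever it is positive, and it tends to $0$ at $u=0$. Hence $P_1\ge P_2$ on this range.

Suppose the inequality fails later. Let $u_0\in[u_1,\zeta)$ be maximal such that $P_1\ge P_2$ on $(0,u_0]$. Then $P_1(u_0)=P_2(u_0)$. Translate both waves so that $T_i(u_0)=0$; then $t_e+h_1\le0$ and Lemma 5 applies. At $t=t_e+h_1$ it gives $b(\phi_1(t_e+h_1-h_2))=0$. So $h_1=h_2$, and then $\phi_1\equiv\phi_2$, a contradiction.

(b) Suppose the waves are not translates. By Lemma 3, $\omega=T_2-T_1$ extends continuously to $u=0$. Let $0<u_0<u_1<\zeta$.

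Suppose $\omega|_{[0,u_1]}$ attains its maximum at $u_0$. Translating so that $T_i(u_0)=0$ gives $\phi_1\le\phi_2$ on $(-\infty,0]$ and $\psi_1(0)=\psi_2(0)$. Lemma 5 excludes this. By symmetry, the minimum is not attained at $u_0$ either.

So $\omega(u_0)$ always lies strictly between $\omega(0)$ and $\omega(u_1)$, and $\omega$ is monotone. After relabelling, $P_1\ge P_2$ on $(0,\zeta)$. Proposition 6 gives a contradiction. ∎

## 4. Existence, and proof of Theorem A

Let $c,h>0$. The problem
$$P'=c+\frac{G'(u)}{P},\qquad P(0)=0,\qquad P>0\ \text{ for }u>0,\tag{9}$$
has a solution $P_c\ge cu$. It is the decreasing limit of the solutions with $P(0)=\varepsilon\downarrow0$; the passage to the limit is justified by $0\le G'/P\le LA'/c$. Since the right side of (9) is nonincreasing in $P$, the solution is unique, and $|P_c-P_{c'}|\le|c-c'|u$.

Define $\phi=0$ on $(-\infty,0]$, and define $\phi$ on $(0,h]$ by
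$$t=\int_0^{\phi(t)}\frac{A'(u)}{P_c(u)}\,du.\tag{10}$$
The integral converges at $0$ because $m>1$. This function solves (3) up to time $h$, and we continue it as a forward solution. We call it the *edge solution*. It depends continuously on $(c,h)$, and every sharp wave with edge $0$ coincides with it.

Fix $r>0$ and let $\phi_c$ be the edge solution with $h=cr$. Let $\mathcal D$ and $\mathcal E$ be the sets of $c>0$ for which $\phi_c$ dies and escapes, respectively. These sets are open and disjoint. **The speeds outside $\mathcal D\cup\mathcal E$ are exactly the speeds of sharp waves.**

**Proposition 8.** *Assume only (H).*

*(a) $\mathcal D$ contains all small $c$, and $\mathcal E$ contains all large $c$.*

*(b) Every $c\in\mathcal E$ is the speed of a positive wave.*

*Proof.* Fix a threshold $\zeta_0<K$.

(a) From (10) and $P_c\ge cu$,
$$c^2r\le\frac{Dm}{m-1}\,\phi_c(h)^{m-1}.\tag{11}$$
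So $\phi_c$ escapes for large $c$.

If $\phi_c$ does not die, the proof of Lemma 4 shows that it increases until it reaches $\zeta_0$, at some time $t_0$. Put $B=c(\zeta_0+rb(\zeta_0))$. By (5), we have $0\le\psi\le B$ on $[0,t_0]$ and $\int_0^{t_0}(b-d)(\phi_c)\le B$. Hence
$$0<\int_0^{\zeta_0}(b-d)A'\,du=\int_0^{t_0}(b-d)(\phi_c)\,\psi\,dt\le B^2 .$$
This fails for small $c$.

(b) Take $\tau\in(0,h)$ so small that $\varepsilon=\phi_c(\tau)<\zeta_0$. For $\theta\in[0,1]$, solve forward from $\tau$ with history $(1-\theta)\phi_c+\theta\varepsilon$ on $(-\infty,\tau]$ and flux $(1-\theta)\psi_c(\tau)$.

The solution escapes for $\theta=0$. It dies for $\theta=1$, by Lemma 2. So for some $\theta\in(0,1)$ it does neither. By the remark after Lemma 4, a translate $\phi^\tau$ of this solution is nondecreasing on $(-\infty,0]$ and has $\phi^\tau(0)=\zeta_0$.

To the left of its starting point, $\phi^\tau\le\varepsilon$. To the right, it solves (3) and obeys (4). So along a sequence $\tau\to0$, the functions $\phi^\tau$ converge locally uniformly to a continuous $\phi:\mathbb R\to[0,M]$.

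Testing (3) to the right of the starting point produces boundary terms of size $O(\varepsilon+\psi_c(\tau))$, which tend to $0$. Hence $\phi$ solves (2) on $\mathbb R$. It has $\phi(0)=\zeta_0$, and $\phi(-\infty)$ exists and is a zero of $b-d$ in $[0,\zeta_0]$. So $\phi$ is a wave. It is not sharp, because $c\in\mathcal E$. ∎

**Proof of Theorem A.** By Proposition 8(a) and connectedness, there is a sharp wave. Call its speed $c^*(r)$. Since $h=cr$, Proposition 7(a) shows that its translates are the only waves with $c\le c^*(r)$. This applies to any sharp wave, so there is only one sharp speed.

The interval $(c^*(r),\infty)$ is therefore covered by the disjoint open sets $\mathcal D$ and $\mathcal E$. It meets $\mathcal E$, so it lies in $\mathcal E$. Propositions 8(b) and 7(b) give exactly one wave for each $c>c^*(r)$, and this wave is positive. Together with Lemma 4, this proves parts 1 and 2.

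Let $0\le r_1<r_2$. If $c^*(r_2)\ge c^*(r_1)$, then $r_2c^*(r_2)>r_1c^*(r_1)$. This contradicts Proposition 7(a), with $\phi_1$ the sharp wave for $r_2$. So $c^*(r_2)<c^*(r_1)$. If $r_1>0$ and $r_1c^*(r_1)\ge r_2c^*(r_2)$, the same proposition with the roles exchanged gives a contradiction.

Finally, $c^*(r)$ increases to some $c_0\le c^*(0)$ as $r\downarrow0$. Normalize the sharp waves by $\phi(0)=\zeta_0$. By (4), a subsequence converges locally uniformly. As in Proposition 8(b), the limit is a wave, now with $c=c_0$ and $h=0$. By Lemma 4 it increases to $K$, so $c_0\ge c^*(0)$. ∎

**Remark (the sharp wave need not be monotone).** Take $b=pue^{-u}$ and $d=\delta u$, so that $K=\log(p/\delta)$, and fix $r>0$. If the sharp wave is monotone, (5) gives $\psi\le cK+hd(K)=\int_{\mathbb R}(b-d)(\phi)$. With (11), this yields
$$\int_0^K(b-d)A'\,du\le\frac{Dm(1+r\delta)^2}{(m-1)r}K^{m+1}.$$
The left side grows linearly in $p$, and the right side only like a power of $\log p$. So for every delay, the sharp wave in Theorem A is non-monotone once $p$ is large.

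## 5. Proof of Theorem B

Here $d(u)=u$, so $G(u)=\frac{Dm}{m+1}u^{m+1}$. We first study a model with $c=0$ and birth function $p\beta$, where $\beta\ge0$ is supported in $[0,1]$ and $p$ is large:
$$A(\phi)''=\phi-p\,\beta(\phi(t-h)).\tag{12}$$
Each visit of $\phi$ to $(0,1)$ causes a strong downward kick $h$ units later. We shall choose $\beta$ so that, as $h$ increases, the second kick is alternately too strong and too weak to keep the solution bounded and positive.

The *free* equation $A(\phi)''=\phi$ conserves the energy $E=\psi^2/2-G(\phi)$. For $a\in[0,1]$, let $\Phi_a$ be its increasing solution on $[0,\infty)$ with $\Phi_a(0)=a$ and $E=-G(a)$:
$$t=\int_a^{\Phi_a(t)}\frac{A'(u)\,du}{\sqrt{2(G(u)-G(a))}}.$$
Then $\Phi_0(t)=kt^{2/(m-1)}$, and its flux is $\Psi(t)=k't^{(m+1)/(m-1)}$, with $k,k'>0$. As $t\to\infty$, we have $\Phi_a\sim\Phi_0$ and $A(\Phi_a)'\sim\Psi$.

Let $\tau_a$ be the time at which $\Phi_a=1$, and put
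$$J_\beta(a)=\int_0^{\tau_a}\beta(\Phi_a(t))\,dt,\qquad\Theta_\beta(a)=2J_\beta(a)-J_\beta(0).$$
Substituting $x=G(u)-G(a)$ gives
$$J_\beta(a)=\int_0^{G(1)}\frac{\beta(u)}{u}\,\frac{dx}{\sqrt{2x}},\qquad u=G^{-1}(G(a)+x).$$
For bounded $\beta$ the integrand is at most $Cx^{-1/2-1/(m+1)}$, which is integrable. So $J_\beta$ is continuous on $[0,1]$ when $\beta$ is piecewise continuous. Also $J_\beta(a)$ is continuous under bounded almost everywhere convergence of $\beta$.

### Step 1: choice of $\beta$

*Claim.* For each $N\ge1$ there are a positive nondecreasing step function $\beta$ on $[0,1]$ and points $0<a_1<\dots<a_{2N}<1$ such that
$$\Theta_\beta(a_j)>0\ \text{ for odd }j,\qquad\Theta_\beta(a_j)<0\ \text{ for even }j.\tag{13}$$

For $N=1$ take $\beta=1$, and use $\Theta_\beta(0)>0>\Theta_\beta(1)$.

Suppose the claim holds for $N$. Choose $s\in(a_1,a_2)$, not a jump point of $\beta$, with $\Theta_\beta(s)$ negative and very close to $0$. Let $\chi=\beta\mathbf 1_{[0,s)}$. For $0<\varepsilon<1$, the function $\beta_\varepsilon=\beta-\varepsilon\chi$ is again a positive nondecreasing step function, and
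$$\Theta_{\beta_\varepsilon}(a)=\Theta_\beta(a)+\varepsilon J_\chi(0)-2\varepsilon J_\chi(a).$$
Take $\varepsilon=-\Theta_\beta(s)/J_\chi(0)$, so that $\Theta_{\beta_\varepsilon}(s)=0$. Since $J_\chi(0)$ is bounded below for $s>a_1$, we can make $\varepsilon$ so small that the signs in (13) persist.

The function $J_\beta$ is a linear combination of the times at which $\Phi_a$ reaches finitely many levels different from $s$. So $\Theta_\beta$ is Lipschitz near $s$. On the other hand, $J_\chi(a)\ge C^{-1}\sqrt{s-a}$ as $a\uparrow s$. Hence $\Theta_{\beta_\varepsilon}(s')<0$ for some $s'\in(a_1,s)$.

Now increase $\varepsilon$ slightly. The strict signs persist, and $\Theta_{\beta_\varepsilon}(s)$ becomes positive. The signs at $a_1<s'<s<a_2$ are $+,-,+,-$. This proves the claim for $N+1$.

Fix $N\ge2$ with $2N-1\ge n$. By bounded almost everywhere approximation, we may keep (13) while replacing $\beta$ by a function in $C^\infty([0,\infty))$ such that, for some $s_M\in(0,1)$,
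$$\beta(0)=0,\quad\beta'>0\text{ on }[0,s_M),\quad\beta'<0\text{ on }(s_M,1),\quad\beta=0\text{ on }[1,\infty),\quad\beta(u)\le\beta'(0)u.$$
For the last condition, make the initial rise from $0$ concave and very steep.

### Step 2: the model problem

Let $\phi$ solve (12), with $\phi=0$ for $t\le0$ and $\phi=\Phi_0$ on $[0,h]$. Let $h$ range over the interval on which
$$q=\frac{pJ_\beta(0)}{\Psi(h)}$$
decreases from $3$ to $3/2$. As $p\to\infty$, we have $h\to\infty$ uniformly on this interval. All $o(1)$ terms refer to this limit.

*Effect of a kick.* Suppose that at some time $\phi=(1+o(1))\Phi_0(h)$ and $\psi=(1+o(1))\Psi(h)$. Suppose the birth term then has integral $\kappa\Psi(h)$ over an interval of fixed length, with $\kappa$ bounded. Note that
$$\Phi_0(h)\ll\Psi(h)\ll A(\Phi_0(h)).$$
While $\phi\le2\Phi_0(h)$ on that interval, (12) gives $\psi=O(\Psi(h))$. So $\phi=(1+o(1))\Phi_0(h)$ throughout the interval. At its end,
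$$\psi=(1-\kappa+o(1))\Psi(h),\qquad E=\tfrac12\big(\kappa(\kappa-2)+o(1)\big)\Psi(h)^2.\tag{14}$$

*First kick.* It acts on $[h,h+\tau_0]$, with $\kappa=q$. For large $p$, (14) shows that $\psi(h+\tau_0)<0$. The energy at that time is continuous in $h$. It is positive when $q=3$ and less than $-G(1)$ when $q=3/2$.

Let $h_j$ be the first value of $h$ for which this energy equals $-G(a_j)$. Then $h_1<\dots<h_{2N}$. By (14), $q=2+o(1)$ at each $h_j$.

*Second kick.* Fix $h=h_j$ and write $a=a_j$. After the first kick, the solution descends freely to its minimum $a$, at some time $t_j$, and rises again. Since $\phi\ge1$ on $[\tau_0,t_j-\tau_a]$, the birth term vanishes on $[h+\tau_0,\,t_j+h-\tau_a]$. On that interval, $\phi(t)=\Phi_a(|t-t_j|)$.

For large $p$ we have $h>2\tau_a$. The second kick acts on $[t_j+h-\tau_a,\,t_j+h+\tau_a]$ and has integral $2pJ_\beta(a)$. It starts from $\Phi_a(h-\tau_a)$, with the corresponding flux. So (14) applies, with
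$$\kappa=\frac{2qJ_\beta(a)}{J_\beta(0)}\ \longrightarrow\ \frac{4J_\beta(a_j)}{J_\beta(0)}=2+\frac{2\Theta_\beta(a_j)}{J_\beta(0)}.$$
After this kick, the motion is free until $h$ units after $\phi$ next falls below $1$.

- If $j$ is odd, the limit of $\kappa$ exceeds $2$. Then $\psi<0$ and $E>0$. The descent from $1$ to $0$ takes less than $\tau_0<h$. So **$\phi$ reaches $0$ with strictly negative flux.**
- If $j$ is even, the limit lies in $(0,2)$. Then $E<-G(1)$ for large $p$, so $\phi$ never returns to $1$. The motion stays free, and **$\phi\to\infty$.**

Fix $p$ so large that these conclusions hold for every $j$, that $p\beta(u)>u$ on $(0,s_M]$, and that $M:=p\beta(s_M)>1$.

### Step 3: return to equation (2)

For small $\eta>0$, let $b\in C^\infty$ agree with $p\beta$ on $[0,1-\eta]$ and satisfy $b>0$, $b'<0$ on $(s_M,\infty)$. Then $b(u)=u$ has exactly one positive root $K$, and $K\in(s_M,1)$. Conditions (U) and (H) hold. As $\eta\to0$, $b\to p\beta$ uniformly, and so does the extension of $b|_{[0,M]}$ used in Section 2.

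Consider the edge solutions of (2) with $h=h_j$ and $c=h_j/r$. From (9) we get $(P_c^2/2)'\ge G'$, and then $P_c'\le c+(\sqrt{2G})'$. Thus
$$\sqrt{2G(u)}\le P_c(u)\le cu+\sqrt{2G(u)}.$$
By (10), as $r\to\infty$ these solutions and their fluxes converge on $[0,h_j]$ to $\Phi_0$ and $\Psi$.

By continuous dependence, as $r\to\infty$ and $\eta\to0$ they converge to the model solutions of Step 2, on compact intervals of positivity. As in Section 2, exceeding $M$ and reaching $0$ with negative flux both persist under perturbation. So, for a fixed small $\eta$ and all large $r$,
$$h_j/r\in\mathcal D\ \text{ for odd }j,\qquad h_j/r\in\mathcal E\ \text{ for even }j.$$

Since $\mathcal D$ and $\mathcal E$ are open and disjoint, each of the $2N-1$ intervals $(h_j/r,h_{j+1}/r)$ contains the speed of a sharp wave. By Proposition 8(b), there is also a positive wave of speed $h_2/r$. It is slower than a sharp wave with speed in $(h_2/r,h_3/r)$. ∎

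**These waves belong to the class used in [2].** That paper also requires $\liminf_{t\to\infty}\phi>0$, which is Lemma 4. It further requires that $\phi$ increase either forever or up to a level above $K$.

To check this, suppose the first critical point $t_0$ in $\{\phi>0\}$ had $u_0=\phi(t_0)\le K$. Then $b\ge d(u_0)$ at both ends of $[\phi(t_0-h),u_0]$. By unimodality, $b>d(u_0)$ inside this interval, and Lemma 2 gives a contradiction. So Theorem B disproves the conjecture as it was posed.

We do not decide whether, without (S), the slowest wave must be one of the sharp waves.
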